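# A short proof that non-minimal bridge positions of torus knots are stabilized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that every non-minimal bridge decomposition of a torus knot is stabilized, and that its $n$-bridge decomposition is unique for each $n$. We give a short, self-contained proof. It rests on one outermost-arc lemma, applied once to a torus and once to a sphere.

## 1. Introduction

Write $S^3=\partial(D^2\times D^2)\subset\mathbb C^2$. It is the union of the solid tori $V=S^1\times D^2$ and $W=D^2\times S^1$ along the torus $T=S^1\times S^1$. Put
$$K_{p,q}=\{(e^{ip\theta},e^{iq\theta}):\theta\in\mathbb R\}\subset T,\qquad H=\{(z_1,z_2)\in S^3:\operatorname{Im}z_1\ge 0\}.$$
The ball $H$ and its complement form the standard $p$-bridge decomposition of $K_{p,q}$. Up to mirror image, every nontrivial torus knot is some $K_{p,q}$ with $2\le p<q$ coprime.

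**Theorem (Ozawa [4]).** *Let $K$ be the $(p,q)$-torus knot, $2\le p<q$, and let $B$ be one of the two balls of an unstabilized bridge decomposition of $K$. Then an orientation-preserving homeomorphism of $S^3$ takes $(K,B)$ to $(K_{p,q},H)$. In particular, every non-minimal bridge decomposition of $K$ is stabilized.*

The last sentence follows from the first assertion. A minimal decomposition is unstabilized, so it has $p$ bridges, and every decomposition with more bridges is stabilized. This also recovers Schubert's formula $b(K)=p$ [9].

**Previous proofs.** Ozawa's proof depends on four substantial results:

1. the theorem of Hayashi–Shimokawa [1] and Tomova [11] that a weakly reducible bridge sphere is stabilized unless the knot exterior contains an essential meridional surface;
2. Tsau's classification of incompressible surfaces in torus knot exteriors [12];
3. the removal of inessential saddles from a surface containing the knot (Schultens [10], Ozawa [5]);
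4. Otal's theorem that non-minimal bridge decompositions of the unknot are stabilized [3].

It then analyses, by cases and two inductions, how the annuli of the torus can be nested in the two balls. Zupan's extension to certain cable knots [13] follows Ozawa's argument. I know of no simpler proof in the literature.

**What is new.** The proof below uses none of (1)–(4), no height function, and no analysis of nested annuli. It does not distinguish weakly reducible decompositions from strongly irreducible ones. Its only inputs are elementary PL topology and the standard facts recalled in Section 2.

We make $B$ meet $T$ in as few disks as possible. Lemma 2 then gives a meridian of $V$ or $W$ that meets $K$ only inside one of these disks. It follows that a neighbourhood of that disk is already a bridge ball. A second application of the same lemma shows that the rest of $B$ contains no bridges.

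**Credit for the methods.** The intersection graph and the handle exchange in Lemma 2 are adapted from the edge-slide proof of Haken's lemma by Scharlemann and Thompson [7], who build on Johannson and Otal. Shrinking a bridge ball to a tree is also the starting point of [5]. Lemma 3 is a form of the Hayashi–Shimokawa theorem on bridge splittings of trivial tangles [2]; here it is deduced from Lemma 2.

## 2. Conventions

We work in the PL category and, as usual in dimension three, use smooth models freely.

A tangle in a ball is *trivial* if its arcs lie on a properly embedded disk, or equivalently on a union of disjoint such disks. Equivalently again, its arcs have disjoint *bridge disks*. A bridge disk for an arc is an embedded disk bounded by that arc and an arc of the boundary sphere, and otherwise disjoint from the tangle and the sphere.

A *bridge ball* for a knot $K$ is a 3-ball $B$ whose boundary $S$ meets $K$ transversely and cuts it into nonempty trivial tangles in $B$ and in $C=\overline{S^3\setminus B}$. The arcs in $B$ are the *upper bridges* and those in $C$ are the *lower bridges*. Isotopies of bridge balls preserve $K$.

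**Stabilization.** To stabilize is to insert a zigzag in $K$ at a point of $K\cap S$, that is, to take the connected sum with the 2-bridge decomposition of the unknot. A *cancelling pair* consists of an upper and a lower bridge disk that meet in exactly one point, a common endpoint of their bridges. A decomposition with a cancelling pair is stabilized [8, Lemma 3.1]; this is often taken as the definition.

**Shrinking.** Let $N(X)$ denote a regular neighbourhood of $X$ in the pair $(S^3,K)$. It is unique up to isotopy. If $X$ collapses to $Y$ and $X\cap K=Y\cap K$, then $N(X)$ is isotopic to $N(Y)$ [6, Chapters 3–4]. The standard picture of a trivial tangle gives the following.

* **(S1)** A bridge ball $B$ is isotopic to $N(\Gamma)$, where $\Gamma$ is a tree that has one leaf on each upper bridge and otherwise misses $K$.
* **(S2)** Suppose the upper bridges lie on disjoint properly embedded disks in $B$, and $w$ is one of these disks. Then $B$ is isotopic to $N(w\cup\Gamma)$, where $\Gamma$ is a forest attached to $w$ that has one leaf on each upper bridge not in $w$ and otherwise misses $K$. If there is no such bridge, then $\Gamma=\emptyset$.

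For (S2), apply the picture in (S1) to the trivial tangle on each side of $w$.

## 3. The loop lemma

Throughout this section we assume:

* $B$ is a bridge ball for a knot $K$, with at least two upper bridges.
* $F\subset S^3$ is a closed connected surface transverse to $S$, and $F\cap B$ is a union of disjoint disks. We call these disks *vertices*.
* $Q$ is either empty, or a 3-ball in $\operatorname{int}B$ that meets $K$ and meets $F$ in one properly embedded disk.
* $K\subset F\cup Q$.

Thus $K$ is drawn on $F$, with any crossings hidden in $Q$. At most one vertex meets $Q$. Any other vertex contains every upper bridge that it meets.

**Lemma 1.** *Suppose that an upper bridge $t$ cuts off from $F\cap B$ a disk missing $Q$, and that an adjacent lower bridge $b$ cuts off a disk from $F\cap C$. Then $B$ is stabilized.*

*Proof.* Push the two disks slightly to opposite sides of $F$, keeping $t$ and $b$ fixed and keeping the rest of their boundaries in $S$. They become bridge disks that meet only in $t\cap b$. This is a single point, since there are at least two upper bridges. ∎

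**Lemma 2 (loop lemma).** *Suppose that $B$ is unstabilized. Isotope $B$, fixing $K\cup Q$ pointwise, so that it meets $F$ in as few disks as possible. Then for each vertex $w$ missing $Q$ there is a simple closed curve $\mu\subset F$ such that:*

* (a) *$\mu$ crosses $w$ in one arc and is otherwise disjoint from $B\cup K$;*
* (b) *$\mu$ has linking number zero with its push-off from $F$;*
* (c) *$\mu$ does not bound a disk in $F\setminus Q$.*

*Proof.* Let $E$ be a union of disjoint bridge disks, one for each lower bridge. After twisting $E$ about the bridges, we may assume that it leaves $F$ transversely along each bridge and is transverse to $F$ elsewhere. Subject to this, choose $E$ so that $E\cap F$ has as few components as possible.

The set $E\cap F$ consists of disjoint circles and arcs. Call the arcs *edges*. They include the lower bridges, and their ends lie on the boundaries of vertices. Each edge $\alpha$ cuts off a disk $E_\alpha\subset E$ bounded by $\alpha$ and an arc $e_\alpha\subset S$. If $\alpha$ is a bridge, $E_\alpha$ is its whole bridge disk. The interior of $E_\alpha$ may meet $F$.

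**Step 1. Every vertex meets an edge.**

Suppose that the vertex $w$ does not. Then $\partial w$ misses $E$, so no bridge ends on $\partial w$. Hence $w$ misses both $K$ and $Q$. The two ends of each bridge, upper or lower, therefore lie on the same side of $\partial w$ in $S$.

Since $K$ is connected, one of the two balls into which $w$ cuts $B$ misses $K$, and so also misses $Q$. Deleting this ball together with a collar of $w$ is an isotopy of $B$ that lowers the number of vertices. This is a contradiction.

For each vertex $w$, now choose an edge $\alpha=\alpha_w$ with $E_\alpha$ minimal under inclusion *among the edges that meet $w$*. Then
$$\operatorname{int}e_\alpha\cap\partial w=\emptyset, \tag{$*$}$$
because a point of this intersection would be an end of an edge that meets $w$ and cuts off a smaller disk.

**Step 2. Both ends of $\alpha_w$ lie on $w$.**

Suppose that $\alpha=\alpha_w$ joins $w$ to a different vertex. If $\alpha$ is a bridge, replace $E_\alpha$ in this step by a nearby parallel copy, with $\alpha$ still in $F$ and $e_\alpha$ still in $S$. Thus $E_\alpha$ misses $K$.

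Push $w$ slightly to the side on which $e_\alpha$ lies, going around $Q$ if $Q$ meets $w$. This gives a properly embedded disk $d\subset B$ that misses $F\cup Q$, and hence misses $K$. By $(*)$, the arc $e_\alpha$ crosses $\partial d$ exactly once.

Regard a thin product neighbourhood $h$ of $d$ as a 1-handle, so that $B=B_0\cup h$, where $B_0$ consists of two balls. Let $h'\subset C$ be a thin 1-handle with core $\alpha$. It joins the same two balls, so $B'=B_0\cup h'$ is also a ball.

Thickening the part of $E_\alpha$ outside $h'$ gives a 2-handle $g$ attached to $B_0\cup h\cup h'$. It runs exactly once over $h$ and exactly once over $h'$, so it cancels either of them. In other words,
$$X=B_0\cup h\cup h'\cup g$$
is obtained from $B$ by attaching the ball $h'\cup g$ along a disk, and also from $B'$ by attaching the ball $h\cup g$ along a disk. Both attached balls miss $K\cup Q$. So $B$, $X$ and $B'$ are isotopic by isotopies fixing $K\cup Q$.

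But $h$ misses $F$, and $h'\cap F$ is a band joining two different vertices. So $B'$ meets $F$ in one disk fewer than $B$ does, a contradiction.

For each vertex $w$ missing $Q$, close up $\alpha_w$ by a properly embedded arc $\gamma\subset w$. Call the resulting curve $\mu_w$.

**Step 3. The curve $\mu_w$ satisfies (b).**

Put $\alpha=\alpha_w$. By $(*)$, $e_\alpha\cup\gamma$ is a simple closed curve on the boundary of one of the two balls into which $w$ cuts $B$. It bounds a properly embedded disk in that ball. The union of this disk with $E_\alpha$ is an embedded disk bounded by $\mu_w$, and a collar of its boundary meets $F$ only in $\mu_w$. Pushing $\mu_w$ into this disk therefore gives a push-off from $F$ that has linking number zero with $\mu_w$.

**Step 4. The curve $\mu_w$ satisfies (c).**

Otherwise $\alpha_w$ cuts off from $F\setminus\operatorname{int}w$ a disk $\Delta$ missing $Q$. If another vertex $v$ lies in $\Delta$, then $v$ misses $Q$, and $\mu_v$ lies in $\operatorname{int}\Delta$ and bounds a smaller disk there. Passing to an innermost example, we may assume that $\Delta$ contains no vertex. Then $\Delta\subset C$.

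If $\Delta$ meets $K$, it contains a lower bridge $b$ with both ends on $w$, and $b$ cuts off a subdisk of $\Delta$. An upper bridge adjacent to $b$ lies in $w$ and cuts off a subdisk of $w$. By Lemma 1, $B$ is stabilized, contrary to hypothesis.

So $\Delta$ misses $K$. Take a circle of $E\cap\Delta$ that is innermost in $\Delta$. If there is no circle, take instead an outermost arc $\beta$, possibly $\alpha_w$ itself. Replace the subdisk of $E$ bounded by the circle, or the subdisk $E_\beta$, by the corresponding subdisk of $\Delta$, and push off $F$. This gives a system of lower bridge disks that meets $F$ in fewer components, a contradiction.

Finally, take $\mu=\mu_w$, moving $\alpha_w$ slightly off $K$ within $F$ if it is a bridge. Then (a) holds as well. ∎

When $F$ is a sphere, no curve satisfies both (a) and (c). With $Q=\emptyset$, this already proves Otal's theorem. With $Q\neq\emptyset$, it gives the next lemma.

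## 4. Proof of the theorem

Let $K\subset T$ be the torus knot, and let $B$ be an unstabilized bridge ball. Since $K$ is nontrivial, there are at least two upper bridges.

**Lemma 3.** *Suppose that $B$ meets $T$ transversely in disks, and that $w$ is one of them. If $N(w)$ is a bridge ball, then $B$ is isotopic to $N(w)$.*

*Proof.* Put $Q=N(w)$. By (S2) we may take $B=N(Q\cup\Gamma)$, and it suffices to show that $\Gamma=\emptyset$. Suppose not. Then some upper bridge $t$ misses $Q$.

Since $Q$ is a bridge ball, the arcs of $K$ outside $Q$ lie on a properly embedded disk in $\overline{S^3\setminus Q}$. Cap this disk off with a properly embedded disk in $Q$. The result is a sphere $F$ with $K\subset F\cup Q$.

By general position, the part of $\Gamma$ outside $\operatorname{int}Q$ meets $F$ in finitely many points, none on $\partial Q$. So a thin neighbourhood $B=N(Q\cup\Gamma)$ meets $F$ in disks, and we can isotope $B$ as in Lemma 2.

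Every simple closed curve in the open disk $F\setminus Q$ bounds a disk there. So by Lemma 2, every vertex meets $Q$. Hence $F\cap B$ is a single disk, and so is $F\cap C$. The bridge $t$ cuts $F\cap B$ into two disks, one of which misses $Q$. An adjacent lower bridge cuts off a disk from $F\cap C$. By Lemma 1, $B$ is stabilized, a contradiction. ∎

We also need an observation about the ball $H$. The sphere $\partial H$ cuts $T$ into two annuli, one of which is $R=T\cap H$.

*The ball $H$ is a bridge ball for every knot in $T$ that meets $\partial R$ and is transverse to it.* Indeed, the projection $(z_1,z_2)\mapsto(\operatorname{Re}z_1,z_2)$ embeds each of the two annuli in $\partial H$. The segments joining the points of a bridge to their projections sweep out a bridge disk in $W$. These disks are disjoint on each side of $\partial H$, and each meets $T$ only in its bridge. Call them the *standard disks*.

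**Reduction to $B=H$.** By (S1) and general position, we may assume that $B$ meets $T$ in disks. Apply Lemma 2 with $F=T$ and $Q=\emptyset$, and choose a vertex $w$ with its curve $\mu$.

A simple closed curve of class $(r,s)$ on $T$ has linking number $\pm rs$ with its push-off. So by (b) and (c), $\mu$ is a meridian of $V$ or of $W$. In particular, it meets $K$. By (a), the union of $w$ and a thin band along $\mu$ is an annulus with core $\mu$ that meets $K$ only in $w$.

Exchange the coordinates $z_1,z_2$ if necessary; this preserves the orientation of $S^3$. Then an isotopy of $T$, extended over $S^3$, carries this annulus to $R$. Move $K$, $B$ and $w$ by these same maps. Now $K$ is isotopic in $T$ to $K_{p,q}$ or $K_{q,p}$, it crosses $\partial R$ transversely, and
$$w\subset R,\qquad K\cap H=K\cap w .$$

The ball $H$ collapses along the segments above onto the ball $H\cap V$. That ball collapses onto the disk $w$ in its boundary. So $N(w)$ is isotopic to $N(H)$, and hence to $H$. Thus $N(w)$ is a bridge ball, and by Lemma 3, $B$ is isotopic to $H$. We may therefore assume $B=H$.

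**Straightening $K$.** Suppose that some bridge cuts off a disk from its annulus in $T$. Push that disk into $V$, keeping the bridge fixed. Together with the standard disk of an adjacent bridge, which lies in $W$, it forms a cancelling pair. This is impossible, so every bridge joins the two boundary circles of its annulus.

The bridges in each annulus are therefore parallel spanning arcs. An isotopy of $T$ preserving both annuli straightens $K$ to $K_{p,q}$ or $K_{q,p}$. It extends through a collar of $T$ to an isotopy of $S^3$ preserving $H$.

**Excluding $K_{q,p}$.** On $K_{q,p}=\{(e^{iq\theta},e^{ip\theta})\}$, consider the upper bridge $0\le\theta\le\pi/q$ and the lower bridge $-\pi/q\le\theta\le0$. Since $p<q$, we have $\arg z_2\in[0,\pi)$ on the first and $\arg z_2\in(-\pi,0]$ on the second.

The coordinate $z_2$ is constant on each segment of a standard disk. So the standard disks of these two bridges can meet only at $\theta=0$, where the segment is the single point $(1,1)$. They form a cancelling pair, which is impossible.

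Hence $(K,B)$ has been carried to $(K_{p,q},H)$, and the theorem is proved. ∎

## 5. Uniqueness for every bridge number

The remaining statements of [4] about torus knots follow as they do there.

**Corollary.** *For each $n\ge p$, the $(p,q)$-torus knot has exactly one $n$-bridge decomposition, up to orientation-preserving homeomorphism. Its bridge sphere meets an unknotted torus containing the knot in two essential circles.*

*Proof.* Destabilize as long as possible. By the theorem, every $n$-bridge decomposition is obtained from $(K_{p,q},H)$ by $n-p$ stabilizations.

The result of a stabilization does not depend on the chosen point of $K\cap S$. Indeed, zigzags at the two ends of a bridge give isotopic positions within a neighbourhood of its bridge disk, and $K$ is connected. This proves uniqueness.

The zigzags can all be drawn in $T$, which meets $\partial H$ in two essential circles. ∎
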